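\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{parag}{}[section]

\begin{document}
\title{Quantization of projective manifolds\\ by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donin and Mudrov presented the quantized semisimple coadjoint orbits of $GL(n)$ by generators and relations and found their finite dimensional representations. We treat both problems for an arbitrary smooth projective variety $M$, with no symmetry assumed. From the equations of $M$ we read off a finite system of polynomial matrix equations with a parameter $t$. The algebra it defines becomes a flat quantization of the Fubini--Study bracket after completion in the commutator filtration. In suitable linear coordinates, for small $t>0$ and subject to an inequality, the system has a solution in Hilbert spaces if and only if $k=1/t$ is an integer. The irreducible solution is then unique and is built on $H^0(M,\mathcal O(k))$. As an application, the continuous field of fuzzy approximations to $M$ is the universal $C^*$-algebra of finitely many polynomial relations.
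\\[12pt]
{\small \underline{Key words}: Berezin quantization, generators and relations, Fock modules, fuzzy geometry.\\
\underline{AMS classification codes}: 53D55, 53D50, 46L65, 47A13.}
\end{abstract}

\section{Introduction}
The Heisenberg relations define the quantum plane, and by the Stone--von Neumann theorem they also determine its space of states. Coadjoint orbits behave in the same way. For a semisimple orbit of $GL(n)$, Donin and Mudrov \cite{DM} consider an algebra given by a matrix polynomial identity and several trace conditions. They identify it with an algebra of operators on a generalized Verma module, as in \cite{DGS}. They deduce that a finite dimensional representation exists only under an integrality condition on the deformation parameter, and that the irreducible one is unique. These representations are the fuzzy approximations of the orbit.

It is natural to ask how much of this depends on the group. Every projective manifold $M$ has a $*$-product and a sequence of fuzzy approximations $\End\,H^0(M,\mathcal O(k))$, see \cite{B,BMS,Kar}. They are defined by infinite series or by integrals, and the constructions do not exhibit a finite set of defining relations. Such relations are known in special situations. Kontsevich \cite{Ko} obtains them for Poisson varieties with a suitable compactification. Relations for surfaces in $\mathbb R^3$ are proposed in \cite{ABHHS}, where the representations are classified for a family of spheres and tori. Toeplitz algebras of certain subproduct systems with one quadratic relation are presented in \cite{HN}. For the sphere and the torus, uniqueness of matrix quantizations up to a small error is proved in \cite{IKP}. We know of no presentation for a general projective manifold.

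In this paper we give one. If $z_1,\ldots,z_N$ are homogeneous coordinates, the relations are
$$
a_ia_l=a_la_i,\qquad \sum_ia_ia_i^*=1,\qquad f(a)=0,
$$
$$
\sum_l\xi^l(a)\bigl((1+t)a_l^*a_i-a_ia_l^*-t\delta_{li}\bigr)=0.
$$
Here $f$ runs over the equations of $M$, and $\xi$ runs over finitely many polynomial vector fields tangent to the cone over $M$. The $a_i$ are rectangular matrices acting along a chain of spaces whose length does not depend on $t$. The last relation is the Heisenberg relation imposed in the tangent directions only.

The first result, Theorem \ref{flat}, says that these relations define a flat formal quantization of the Fubini--Study bracket. The second and main result, Theorem \ref{main}, classifies their solutions in Hilbert spaces of any dimension for which $\sum a_i^*a_i$ is close to $1$. For small $t>0$ such solutions exist only when $1/t$ is an integer, and they are multiples of a single finite dimensional one. This uniqueness is exact, and it holds whether or not $M$ is simply connected. It requires a mild condition on the embedding, which can always be met by a linear change of coordinates. By the theorems of Kodaira and Moser, the results thus apply to every compact K\"ahler manifold with rational class, viewed as a symplectic manifold up to scale.

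Two limitations should be stated. Flatness is obtained after a completion in the sense of Kapranov \cite{Kap}, which is weaker than what holds for orbits: we do not claim that the uncompleted algebra is commutative modulo $t$. Also, our method uses the complex structure, and it says nothing about non-K\"ahler symplectic manifolds.

Section \ref{sFock} recalls the Fock module, which takes the place of the generalized Verma module, and two known theorems. In Section \ref{sExplicit} we define the algebra and prove flatness. Representations are classified in Section \ref{sRep}. Section \ref{sReal} treats the enveloping $C^*$-algebra. In Section \ref{sOrbits} we return to coadjoint orbits and compute the Connes index.

\section{Quantization via Fock modules}
\label{sFock}
\begin{parag}
Let $M\subset\PP^{N-1}$ be a connected smooth complex projective variety of dimension $n\geq1$. Let $C\subset\C^N$ be its cone and $I=\oplus_k I_k\subset\C[z]$ the ideal of $C$. Put $C^\circ=C\setminus\{0\}$ and $S=\{z\in C:|z|=1\}$. A bar over a polynomial conjugates its coefficients, and $\bar C$ is the zero set of $\bar I$. We write $z\cdot w=\sum z_iw_i$.

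The matrices $(z_iw_l)$ with $z\in C$, $w\in\bar C$, $z\cdot w=1$ form a smooth irreducible affine variety $X$, an open subset of $M\times\bar M$. The algebra $\C[X]$ is spanned by the monomials $z^\al w^\bt$ with $|\al|=|\bt|$, taken modulo $I$, $\bar I$ and $z\cdot w-1$. The Hermitian matrices in $X$ are those with $z\in S$, $w=\bar z$. They form a Zariski dense copy of $M$.

Fix an integer $d\geq2$ and a finite set $\Theta$ of vector fields $\xi=\sum\xi^l\partial_l$ such that
\begin{enumerate}
\item $I_d$ generates $\oplus_{k\geq d}I_k$;
\item the coefficients $\xi^l$ are forms of degree $d$, and $\xi(I)\subset I$;
\item $\Theta$ spans $T_zC$ at every $z\in C^\circ$.
\end{enumerate}
Such data are easy to write down. Suppose $I$ is generated in degrees $\leq r$, and let $q$ be the codimension of $M$. Take the maximal minors of the matrices with rows $(\partial_l),(\partial_lf_1),\ldots,(\partial_lf_q)$, where the $f_s$ run over a basis of $I_r$. These vector fields are tangent to $C$ and span its tangent spaces on $C^\circ$. After multiplication by monomials they serve for any $d\geq\max\bigl(2,r,q(r-1)\bigr)$. From now on, $f$ runs over a fixed basis of $I_d$ and $\xi$ runs over $\Theta$.
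\end{parag}

\begin{parag}
Consider on $X$ the matrix $G_{il}=\sum_\xi\xi^i(z)\bar\xi^l(w)$, of rank at most $n+1$. Let $\Delta\in\C[X]$ be the sum of its principal minors of order $n+1$. It is positive on $M$. Put $X_\Delta=\{\Delta\neq0\}$. On $X_\Delta$ the image of $G$ is $T_zC$, its kernel is the annihilator of $T_w\bar C$, and these subspaces are complementary. In other words,
\begin{equation}
\label{nondeg}
\sum_i\partial_if(z)v_i=0\ \text{ for all }f,\quad \sum_iv_i\bar\xi^i(w)=0\ \text{ for all }\xi\qquad\Longrightarrow\qquad v=0.
\end{equation}
Let $\Pi$ be the projector onto the image of $G$ along its kernel, and put $P_{il}=\Pi_{il}-z_iw_l$. By the Cayley--Hamilton identity on the image of $G$, the entries of $\Delta P$ lie in $\C[X]$. We have
\begin{equation}
\label{P}
\sum_i\partial_if(z)P_{il}=0,\qquad \sum_i(P_{il}+z_iw_l-\delta_{il})\bar\xi^i(w)=0,\qquad \Tr\,P=n.
\end{equation}
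On $M$ the matrix $P$ is the orthogonal projector onto $T_zC\cap z^\perp$. Hence
\begin{equation}
\label{bracket}
\{g,h\}=\sum_{i,l}P_{il}\Bigl(\frac{\partial g}{\partial w_l}\frac{\partial h}{\partial z_i}-\frac{\partial g}{\partial z_i}\frac{\partial h}{\partial w_l}\Bigr)
\end{equation}
is, up to a constant factor, the Fubini--Study bracket of $M$ extended to $X_\Delta$.
\end{parag}

\begin{parag}
Inner products are linear in the first argument. Equip $\C[z]$ with the inner product in which monomials are orthogonal and $\|z^\al\|^2=\binom{|\al|}{\al}^{-1}$. The adjoint of $z_i$ acts on forms of degree $k\geq1$ as $\partial_i/k$. The \emph{Fock module} of $M$ is $F=\C[z]/I$, with $F_k$ identified with the orthogonal complement of $I_k$, see \cite{A1,SS}. For large $k$ one has $F_k=H^0(M,\mathcal O(k))$. Let $a_i\colon F_k\to F_{k+1}$ be multiplication by $z_i$. Then $a_i^*=\partial_i/k$ on $F_k$. The vectors $K^k_w=(w\cdot z)^k$, $w\in\bar C$, span $F_k$, and
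\begin{equation}
\label{kernel}
a_i^*K_w^{k}=w_iK_w^{k-1},\qquad \langle K_w^k,K^k_{w'}\rangle=\langle w,w'\rangle^k .
\end{equation}

We shall use the following two known results.
\begin{thm}[\cite{EE}]
\label{EE}
The commutators $[a_l^*,a_i]$ are compact on the Hilbert completion of $F$. That is, their norms on $F_k$ tend to zero as $k\to\infty$.
\end{thm}
\begin{thm}[\cite{Kar}]
\label{Kar}
Let $r$ be a K\"ahler potential on a complex manifold $Y$. There is a $*$-product on $C^\infty(Y)[[t]]$ such that
$$
h*g=hg,\quad g*\bar h=g\bar h,\quad (\xi r)*g=(\xi r)g+t\,\xi g,\quad g*(\bar\xi r)=(\bar\xi r)g+t\,\bar\xi g
$$
for all $g$, all holomorphic functions $h$ and all holomorphic vector fields $\xi$.
\end{thm}
\end{parag}

\section{Explicit quantization of projective manifolds}
\label{sExplicit}
\begin{parag}
Consider the quiver with vertices $-1,0,\ldots,d$, called \emph{levels}. It has $N$ arrows $a_i$ from each level to the next and $N$ opposite arrows $a_i^*$. Paths are composed as operators, and $1_j$ is the idempotent at level $j$.
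\begin{definition}
\label{def}
The $*$-algebra $\Pc_t$ is the path algebra of this quiver over $\C[t]$, with $t^*=t$, modulo the following relations and their adjoints:
\begin{eqnarray}
\label{E1} a_ia_l&=&a_la_i,\\
\label{E2} \textstyle\sum_ia_ia_i^*&=&1\quad\text{at all levels }j\geq0,\\
\label{E3} f(a)&=&0,\\
\label{E4} \textstyle\sum_l\xi^l(a)\bigl((1+t)a_l^*a_i-a_ia_l^*-t\delta_{li}\bigr)&=&0\quad\text{at level }0.
\end{eqnarray}
Relations (\ref{E1}) and (\ref{E3}) are imposed wherever the paths exist. A \emph{solution} at a real value of $t$ is a collection of Hilbert spaces $H_{-1},\ldots,H_d$ and bounded operators $a_i\colon H_j\to H_{j+1}$ satisfying (\ref{E1})--(\ref{E4}).
\end{definition}
The first three relations are familiar from the theory of subproduct systems \cite{SS}. The fourth is a non-formal version of the identities in Theorem \ref{Kar}. If $\Theta$ is a basis of all tangent fields of degree $d$, then the unitary symmetry group of $M$ acts on $\Pc_t$.

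\begin{example}
Let $M$ be a hypersurface $f=0$ of degree $d$, and let $B_{li}$ denote the expression in parentheses in (\ref{E4}). Then (\ref{E4}) can be taken in the form
$$
a_s\bigl(\partial_mf(a)\,B_{li}-\partial_lf(a)\,B_{mi}\bigr)=0 .
$$
This covers, for instance, all smooth plane curves, quartic surfaces and quintic threefolds.
\end{example}

\begin{propn}
\label{Fock}
For $t=1/k$, $k\geq1$, the spaces $H_j=F_{k+j}$ form a solution, which we denote by $\pi_k$.
\end{propn}
\begin{proof}
Relations (\ref{E1}) and (\ref{E3}) are clear, and (\ref{E2}) is Euler's formula. The operator $k\sum_l\xi^l(a)a_l^*$ on $F_k$ is the derivation induced by $\xi$ on $\C[z]/I$. Relation (\ref{E4}), multiplied by $k$, is the Leibniz rule $\xi(z_iu)-z_i\xi(u)=\xi^iu$.
\end{proof}
\end{parag}

\begin{parag}
At each level where they are defined, consider the self-adjoint $N\times N$ matrices
$$
e_{li}=a_l^*a_i,\qquad E_{li}=a_ia_l^*,\qquad c=e-E,
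$$
and the element $R=\sum_ia_i^*a_i$. We write $c^{(j)}$ and $R_j$ to indicate the level. Put $\Phi(Y)=\sum_ma_mYa_m^*$. This map raises the level by one, and we apply it to matrices entrywise.

At levels $j\geq0$, relations (\ref{E1}) and (\ref{E2}) give $e^2=e$ and $Ee=eE=e$. They also give $\Phi(e)=E^2$ and $\Phi(E)=E$. Hence $c^2=E^2-e$, and for $j\geq0$
\begin{equation}
\label{riccati}
c^{(j+1)}+\bigl(c^{(j+1)}\bigr)^2=\Phi\bigl(c^{(j)}\bigr),\qquad
\sum_l\bigl((c^{(j)})^2\bigr)_{ll}=\Phi(R_{j-1})-R_j .
\end{equation}

Write $f=\sum f_{s_1\ldots s_d}z_{s_1}\cdots z_{s_d}$. Given matrices $Y$ at $d$ consecutive levels, put
$$
f'(Y)_l=\sum f_{s_1\ldots s_d}\sum_{r=1}^da_{s_1}\cdots a_{s_{r-1}}Y_{ls_r}a_{s_{r+1}}\cdots a_{s_d}.
$$
Then, starting from any level $j\geq0$,
\begin{equation}
\label{fprime}
f'(c)_l=a_l^*f(a)-f(a)a_l^*=0 .
\end{equation}
\end{parag}

\begin{parag}
The assignment $a_i\mapsto z_i$, $a_i^*\mapsto w_i$, $t\mapsto0$ defines the \emph{symbol}, a surjective homomorphism $\si\colon1_0\Pc_t1_0\to\C[X]$.
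\begin{lemma}
\label{ker}
The kernel of $\si$ is $1_0J1_0$, where $J$ is the ideal generated by $t$ and the entries of $c^{(0)},\ldots,c^{(d-1)}$.
\end{lemma}
\begin{proof}
Modulo $J$, we can replace $a_l^*a_i$ by $a_ia_l^*$ at levels $\geq0$. So every loop at level $0$ becomes a product of entries of $E$. By the reverse replacements, for $p\leq d$,
$$
E_{l_1i_1}\cdots E_{l_pi_p}\equiv a_{l_1}^*\cdots a_{l_p}^*a_{i_1}\cdots a_{i_p}.
$$
For $p=2$ this shows that the entries of $E$ commute and the $2\times2$ minors of $E$ vanish. For $p=d$ it shows that they satisfy the equations $f(z)w^\al=0$ and $z^\al\bar f(w)=0$, $|\al|=d$. Together with $\Tr\,E=1$, these are the defining relations of $\C[X]$.
\end{proof}

Choose a self-adjoint polynomial in the $e_{li}$ with symbol $\Delta$, and denote it again by $\Delta$. Adjoin its inverse at level $0$ to $\Pc_t$, and let $\A_t$ be the corner of the resulting algebra at level $0$. The symbol extends to $\si\colon\A_t\to\C[X_\Delta]$, with the same description of the kernel.

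Following Kapranov \cite{Kap}, let $\J^m$ be the smallest decreasing chain of ideals in $\A_t$ such that
$$
\J^0=\A_t,\qquad \J^1=\ker\si,\qquad \J^p\J^q\subset\J^{p+q},\qquad[\J^p,\J^q]\subset\J^{p+q+1}.
$$
\begin{thm}
\label{flat}
One has $\oplus_m\J^m/\J^{m+1}=\C[X_\Delta][t]$. Hence $\varprojlim\A_t/\J^m$ is a flat deformation of $\C[X_\Delta]$ over $\C[[t]]$. It quantizes the bracket (\ref{bracket}).
\end{thm}
\begin{proof}
The quotient $\J^1/\J^2$ is a $\C[X_\Delta]$-module. For $j\geq0$ we have $1_j=\Phi^j(1_0)$, so every loop at level $0$ containing a product of two entries of $c^{(j)}$ lies in $\J^1\J^1$. By (\ref{riccati}), we may therefore replace $c^{(j)}$ by $\Phi^j(c^{(0)})$ in any loop, modulo $\J^2$. By Lemma \ref{ker}, the module $\J^1/\J^2$ is generated by $t$ and the classes $\gamma_{li}$ of $c^{(0)}_{li}$.

Close up (\ref{fprime}) and the adjoint of (\ref{E4}) to loops at level $0$. We get
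$$
w^\al\sum_i\partial_if(z)\gamma_{li}=0,\qquad z^\bt\sum_i\bigl(\gamma_{li}+t(z_iw_l-\delta_{il})\bigr)\bar\xi^i(w)=0
$$
for $|\al|=d-1$ and $|\bt|=d$. By (\ref{P}), the elements $\gamma_{li}-tP_{il}$ satisfy the corresponding homogeneous system. By (\ref{nondeg}), the matrix of that system has rank $N$ everywhere on the affine variety $X_\Delta$, so it is left invertible. Thus $\gamma_{li}=tP_{il}$, and $\J^1=t\A_t+\J^2$. By induction, $\J^m=t^m\A_t+\J^{m+1}$ for all $m$. The identity
$$
[e_{li},e_{l'i'}]=a_{l'}^*c_{li'}a_i-a_l^*c_{l'i}a_{i'}
$$
shows that commutators are given by $t$ times (\ref{bracket}) modulo $\J^2$.

It remains to show that $t^mg\in\J^{m+1}$ implies $\si(g)=0$. Apply Theorem \ref{Kar} to $Y=C^\circ$ and $r=|z|^2$. Since $\xi r=\sum_l\xi^l*\bar z_l$, we have
\begin{equation}
\label{formal}
\sum_l\xi^l*(\bar z_l*z_i-z_i*\bar z_l-t\delta_{li})=0,\qquad
\sum_i(\bar z_l*z_i-z_i*\bar z_l-t\delta_{li})*\overline{\xi^i}=0 .
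\end{equation}
Let $\Sc_m\subset C^\infty(C^\circ)[[t]]$ consist of the functions of weight $m$ under rotations $z\mapsto e^{i\theta}z$. Taking the Euler field in Theorem \ref{Kar} gives $r*g-g*r=mt\,g$ for $g\in\Sc_m$. Hence the spaces $\Sc_{j'-j}/\Sc_{j'-j}*(r-1-jt)$ can be composed as morphisms from level $j$ to level $j'$.

Send $a_i$ to $z_i$, and send the arrow $a_i^*$ leaving level $j$ to $(1+jt)^{-1}\bar z_i$. By (\ref{formal}), all relations of $\Pc_t$ are preserved. The algebra $\Sc_0/(r-1)$ has no $t$-torsion, and it equals $C^\infty(M)$ modulo $t$. The image of $\Delta$ in it is invertible. We obtain a homomorphism $\A_t\to\Sc_0/(r-1)$ which reduces modulo $t$ to $g\mapsto\si(g)|_M$, and which therefore sends $\J^m$ into $(t^m)$. If $t^mg\in\J^{m+1}$, then $\si(g)$ vanishes on $M$, and hence on $X_\Delta$.
\end{proof}
\end{parag}

\section{Representations of quantum projective manifolds}
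\label{sRep}
\begin{parag}
For $x\in M$, the hyperplane $x^\perp$ cuts out a divisor on $M$. Call the embedding \emph{primitive} if the multiplicities of the components of all these divisors have greatest common divisor $1$. This can always be arranged by a linear change of coordinates. Indeed, take a hyperplane transversal to $M$ and a point of $M$ outside it, and make them orthogonal.
\begin{thm}
\label{main}
Let the embedding of $M$ be primitive. There is $\eps>0$ with the following property. Suppose $0<t\leq\eps$, and consider a non-zero solution, in Hilbert spaces of any dimension, such that
\begin{equation}
\label{ineq}
\|R_j-1\|\leq\eps,\qquad -1\leq j<d .
\end{equation}
Then $k=1/t$ is an integer, and the solution is unitarily equivalent to a multiple of $\pi_k$. Conversely, for all large $k$ the solution $\pi_k$ satisfies (\ref{ineq}) and is irreducible.
\end{thm}
\begin{remark}
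Some inequality is needed. If $H_1=\ldots=H_d=0$, then any operators $a_i\colon H_{-1}\to H_0$ satisfying (\ref{E2}) form a solution for every $t$.
\end{remark}
The proof takes up the rest of this section. We first prolong a solution to infinitely many levels, keeping the commutators small. The growth of the prolonged solution then produces joint eigenvectors of the $a_i^*$. Finally, relation (\ref{E4}) transports these eigenvectors along $\bar C$ and determines their inner products.
\end{parag}

\begin{parag}[Prolongation]
A \emph{chain of height} $T\geq d$ consists of Hilbert spaces $H_{-1},\ldots,H_T$ and operators $a_i$ satisfying (\ref{E1})--(\ref{E3}). Note that $\|a_i\|\leq1$, and that $\Phi$ does not increase the norm of a matrix. Put $\nu_j=\|c^{(j)}\|$ for $0\leq j<T$. For $t>0$ put $\ka_j=1/t+j$.

We use the Koszul complex, as in \cite{A2}. Let $\epsilon_l$ and $\iota_l$ be the exterior and interior multiplications on $\Lambda\C^N$. Put $\partial=\sum a_m\otimes\iota_m$, so that $\partial^*=\sum a_l^*\otimes\epsilon_l$ and $\partial^2=0$. For $j\geq0$,
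$$
\partial\partial^*=1-E\ \text{ on }H_j^N=H_j\otimes\Lambda^1,\qquad
\partial\partial^*+\partial^*\partial=1+\sum c_{lm}\otimes\epsilon_l\iota_m\ \text{ on }H_j\otimes\Lambda^2 .
$$
The norm of the last sum is at most $2\nu_j$.
\begin{lemma}
\label{prolong}
Consider a chain of height $T$.
\begin{enumerate}
\item If $\nu_j\leq\frac12$, then $e$ is the projector onto $\ker\partial^*\subset H_j^N$, and $\|(1-e)v\|^2\leq2\|\partial^*v\|^2$ for $v\in H_j^N$.
\item If $\nu_{T-1}\leq\frac14$, then the chain extends to height $T+1$ with $\nu_T\leq2\nu_{T-1}$.
\item If all $\nu_j\leq\frac12$ and (\ref{E4}) holds with $t>0$, then on $H_j$, $0\leq j\leq T-d$,
\begin{equation}
\label{E4j}
\sum_l\xi^l(a)\bigl(\ka_jc_{li}+e_{li}-\delta_{li}\bigr)=0 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $\partial\partial^*=1-e+c$ and $ce=ec=0$. So $\partial\partial^*$ vanishes on the range of $e$ and is at least $\frac12(1-e)$.

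2. Put $\nu=\nu_{T-1}$. On $H_T^N$ we have $(1-E)^2=\partial(\partial\partial^*+\partial^*\partial)\partial^*$. Hence
$$
(1-2\nu)(1-E)\leq(1-E)^2\leq(1+2\nu)(1-E),
$$
and the spectrum of $E$ lies in $\{1\}\cup[-2\nu,2\nu]$. Define $H_{T+1}=\ker\partial^*\subset H_T^N$ and $a_i^*v=v_i$. Then (\ref{E1}) and (\ref{E2}) hold. Relation (\ref{E3}) persists because $H_{j+1}=\sum a_iH_j$. The new matrix $e$ is the projector onto $\ker(1-E)$, so $\|e-E\|\leq2\nu$.

3. Let $D$ act on $H_j$ as $\ka_j\sum_l\xi^l(a)a_l^*$. The left-hand side of (\ref{E4j}) is $Z_i=Da_i-a_iD-\xi^i(a)$. It vanishes on $H_0$ by (\ref{E4}). Suppose it vanishes on $H_j$. Then on $H_j$ we have
$$
Z_ia_m-Z_ma_i=a_mZ_i-a_iZ_m=0,
$$
so the row $(Z_i)$ annihilates the range of $\partial$ in $H_{j+1}^N$. On $H_{j+2}$ we have
$$
\sum_iZ_ia_i^*=(\ka_{j+2}-\ka_{j+1}-1)\sum_l\xi^l(a)a_l^*=0,
$$
so the row also annihilates the range of $e$. By part 1 these two ranges span a dense subspace. Thus $Z_i=0$ on $H_{j+1}$.
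\end{proof}
\end{parag}

\begin{parag}[Symbols]
An \emph{expression} is a non-commutative polynomial in $a_i$, $a_i^*$ whose words all shift the level by the same amount, called its degree. Its symbol is the function on $S$ obtained by the substitution $a_i\mapsto z_i$, $a_i^*\mapsto\bar z_i$.
\begin{lemma}
\label{symbol}
For every matrix $g$ of expressions there are constants $L$ and $K$ with the following properties. Take a chain of height at least $j+L$, where $j\geq0$ and $g$ is defined on $H_j$. Let $\nu$ be the maximum of $\nu_i$ over $|i-j|<L$.
\begin{enumerate}
\item If the symbol of $g$ is zero, then $\|g\|\leq K\nu$ on $H_j$.
\item Suppose $g$ is self-adjoint of degree zero and its symbol is everywhere greater than $\mu$. Then $g\geq\mu$ on $H_j$, provided $\nu$ is less than a positive constant depending on $g$ and $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Up to $O(\nu)$, we can bring every word to the form $a^{*\al}a^\bt$ and insert factors $R=1+\Tr\,c$ in its middle. So we may assume that each entry is a bihomogeneous polynomial, of degree at least $d$ in $a^*$ and in $a$, with all $a^*$ on the left. Its symbol vanishes on $S$, and hence the polynomial vanishes on $\bar C\times C$. It therefore lies in the ideal generated by $I_d$ and $\bar I_d$, and the operator is zero by (\ref{E3}).

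2. By part 1, up to $O(\nu)$, the $e_{li}$ commute and satisfy the finitely many equations of $X$, and $g$ is a polynomial in them. Suppose there is a sequence of counterexamples with $\nu\to0$. Pass to the $C^*$-algebra of bounded sequences of operators modulo null sequences. There the $e_{li}=e_{il}^*$ generate a commutative $C^*$-algebra whose characters are Hermitian points of $X$, that is, points of $M$. So the spectrum of $g$ in this algebra lies strictly above $\mu$, a contradiction.
\end{proof}
\end{parag}

\begin{parag}[Decay of the commutators]
Lemma \ref{prolong} allows the commutators to double at each step. The next lemma shows that over many steps they decrease. The reason is that a high power of $\Phi$ makes any operator nearly commute with the $a_i$, and then (\ref{nondeg}) applies.
\begin{lemma}
\label{contract}
There are integers $L\geq m+d$, $m\geq 2d$, and constants $K,\nu_*>0$ with the following property. Take a chain of height at least $j+L$, $j\geq0$, in which all $\nu_i\leq\nu_*$. Let $Y^{(i)}$, $j\leq i\leq j+m$, be $N\times N$ matrices of operators on $H_i$. Suppose that all the operators
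$$
Y^{(i+1)}-\Phi(Y^{(i)}),\qquad \sum_sY^{(j+m)}_{ls}\xi^s(a)^*,\qquad f'(Y)_l\colon H_{j+m-d+1}\to H_{j+m}
$$
have norm at most $\eta$. Then $\|Y^{(j+m)}\|\leq\frac14\|Y^{(j)}\|+K\eta$.
\end{lemma}
\begin{proof}
For an operator $y$ on $H_j$ we have $\Phi^r(y)=\sum_{|\al|=r}\binom r\al a^\al ya^{*\al}$. Therefore
$$
\Phi^{r}(y)a_i-a_i\Phi^{r-1}(y)=\sum_{|\al|=r}\binom r\al a^\al\,y\,g_\al,\qquad
g_\al=a^{*\al}a_i-\frac{\al_i}{r}\,a^{*\al'},
$$
where $\al'$ is $\al$ with its $i$-th entry lowered by one. By the formula for the variance of the binomial distribution, the symbol of $\sum\binom r\al g_\al^*g_\al$ equals $(1-|z_i|^2)/r$. Also $\sum\binom r\al a^\al a^{*\al}=1$. Fix $m\geq2d$. If $L$ is large and $\nu_*$ is small, depending on $m$, then Lemma \ref{symbol} and the Cauchy--Schwarz inequality give
\begin{equation}
\label{near}
\|\Phi^{r}(y)a_i-a_i\Phi^{r-1}(y)\|\leq2m^{-1/2}\|y\|,\qquad m/2\leq r\leq m .
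\end{equation}

We have $\|Y^{(j+r)}-\Phi^r(Y^{(j)})\|\leq r\eta$. So (\ref{near}) lets us move $Y$ to the left in every term of $f'(Y)_l$. This gives
$$
\Bigl\|\sum_sY^{(j+m)}_{ls}\,\partial_sf(a)\Bigr\|\leq K_1\bigl(m^{-1/2}\|Y^{(j)}\|+m\eta\bigr),
$$
with $K_1$ independent of $m$. Consider on $H_{j+m}$ the matrix
$$
\Gamma_{ss'}=\sum_f\partial_sf(a)\,\partial_{s'}f(a)^*+\sum_\xi\xi^s(a)^*\xi^{s'}(a).
$$
The product $Y^{(j+m)}\Gamma$ obeys a bound of the same form. By (\ref{nondeg}), the symbol of $\Gamma$ is positive definite. By Lemma \ref{symbol}, for small $\nu_*$ we have $\Gamma\geq\mu>0$ with $\mu$ independent of $m$. Hence
$$
\|Y^{(j+m)}\|\leq K_2\bigl(m^{-1/2}\|Y^{(j)}\|+m\eta\bigr),
$$
with $K_2$ independent of $m$. Choose first $m\geq16K_2^2$, and then $L$ and $\nu_*$.
\end{proof}

\begin{propn}
\label{infinite}
If $\eps$ is small enough, every solution as in Theorem \ref{main} extends to a chain of infinite height in which $\nu_j\leq\frac12$ and $R_j\geq\frac12$ for all $j$. Moreover,
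\begin{equation}
\label{growth}
R_j=1+\frac nj+O(j^{-2})\quad\text{in norm, as }j\to\infty .
\end{equation}
\end{propn}
\begin{proof}
We may assume $\nu_*\leq1/(2N)$. Take a small number $\theta$ with $2^L\theta\leq\nu_*$. By (\ref{ineq}) and the second identity in (\ref{riccati}), the given levels satisfy $\nu_j^2\leq2N\eps$. So $\nu_j\leq\theta$ on these levels if $\eps$ is small.

Suppose we have reached a level $j\geq d-1$ with $\nu_j\leq\theta$ and $\nu_i\leq\nu_*$ for $i<j$. Prolong the chain to height $j+L$ by Lemma \ref{prolong}. Then $\nu_i\leq2^L\nu_j\leq\nu_*$ for $i\geq j$. Apply Lemma \ref{contract} to $Y=c$. By (\ref{riccati}), the adjoint of (\ref{E4j}), and (\ref{fprime}), we can take $\eta=4^L\nu_j^2+K_3/\ka_j$. For small $\theta$ we obtain
$$
\nu_{j+m}\leq\tfrac12\nu_j+K_4/\ka_j .
$$
This is at most $\theta$ if $K_4t\leq\theta/2$. So the prolongation never stops, and the same inequality gives $\nu_j=O(1/j)$. Also $R_j\geq1-N\nu_j\geq\frac12$ for $j\geq0$, and $R_{-1}\geq\frac12$ by (\ref{ineq}).

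For (\ref{growth}), choose expressions $Q_{li}$ of degree zero with symbols $\Delta P_{il}$. Put
$$
Y^{(j)}=\Delta\,c^{(j)}-Q/\ka_j .
$$
By Lemma \ref{symbol}, an expression with zero symbol is $O(1/j)$ on $H_j$. This applies to $a_i\Delta-\Delta a_i$ and to $\Phi(Q)-Q$. By (\ref{P}), it also applies to
$$
f'(Q)_l,\qquad \sum_i\bigl(Q_{li}+\Delta(e_{li}-\delta_{li})\bigr)\xi^i(a)^*,\qquad \Tr\,Q-n\Delta .
$$
Together with (\ref{riccati}), (\ref{fprime}) and (\ref{E4j}), this shows that $Y$ satisfies the hypotheses of Lemma \ref{contract} with $\eta=O(j^{-2})$. Hence $Y^{(j)}=O(j^{-2})$. Taking the trace, we get $\Delta(R_j-1-n/\ka_j)=O(j^{-2})$. By Lemma \ref{symbol}, the operator $\Delta$ has a uniformly bounded inverse for large $j$, and (\ref{growth}) follows.
\end{proof}
\end{parag}

\begin{parag}[Coherent sequences]
Replace each space $H_j$ of the infinite chain by its Hilbert ultrapower $\tilde H_j$ along a fixed free ultrafilter on the positive integers. All relations and norm estimates remain valid, and the original chain is a direct summand of the new one. Put $a(y)=\sum y_ia_i$ and $b(y)=\sum y_ia_i^*$.

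A \emph{coherent sequence} at $w\in\C^N\setminus\{0\}$ is a sequence $u_j\in\tilde H_j$, $j\geq-1$, such that $a_i^*u_{j+1}=w_iu_j$ for all $i$ and $j$. If it is non-zero, then $w\in\bar C^\circ$ by (\ref{E3}). For coherent sequences at $w$ and $w'$, relation (\ref{E2}) gives
\begin{equation}
\label{step}
\langle u_{j+1},u'_{j+1}\rangle=\langle w,w'\rangle\,\langle u_j,u_j'\rangle .
\end{equation}

Any two consecutive terms satisfying $a_i^*u_{j+1}=w_iu_j$ extend uniquely to a coherent sequence. We go down by applying $b(\ell)$, where $\ell=\bar w/|w|^2$, and we go up by applying $a(w)$. We need this in a quantitative form. Put $\rho_i=a_i^*u_{j+1}-w_iu_j$, and suppose $u_j=b(\ell)u_{j+1}$. One level lower the corresponding defect is $b(\ell)\rho_i$. One level higher it is $-(1-e)v$, where $v=(w_iu_{j+1})$. The components of $\partial^*v$ are $w_l\rho_m-w_m\rho_l$. By Lemma \ref{prolong}, part 1,
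\begin{equation}
\label{defect}
\text{the defects at any finite set of levels are }O(\|\rho\|),
\end{equation}
locally uniformly in $w$.

The averaging in the next proof is that of the quantum de Finetti theorem, see \cite{CKMR}.
\begin{lemma}
\label{span}
For each $j$, the $j$-th terms of coherent sequences span a dense subspace of $\tilde H_j$.
\end{lemma}
\begin{proof}
Let $v\in H_j$ be a unit vector and let $r\geq d$. Consider the positive operator
$$
A=\sum_{|\al|=r}\binom r\al\langle\,\cdot\,,a^\al v\rangle\,a^\al v
$$
on $H_{j+r}$. Its trace is at least the product of the lower bounds of $R_j,\ldots,R_{j+r-1}$. By Proposition \ref{infinite}, this product is at least a positive constant times $r^n$. By (\ref{E3}), the rank of $A$ is at most $\dim F_r=O(r^n)$. So there is a unit vector $u$ with $\langle Au,u\rangle\geq\gamma$, where $\gamma>0$ does not depend on $r$ or $v$.

For a unit vector $y\in\C^N$ put $p=b(y)^{r-1}u\in H_{j+1}$ and $q=b(y)p\in H_j$. Then
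$$
\omega:=\sum_i\|a_i^*p-\bar y_iq\|^2=\|p\|^2-\|q\|^2 .
$$
Average over the unit sphere, and write $D_r=\binom{r+N-1}{r}$. The means of $\|q\|^2$, $\|p\|^2$ and $|\langle q,v\rangle|^2$ are $1/D_r$, $1/D_{r-1}$ and $\langle Au,u\rangle/D_r$. In particular, the mean of $\omega$ is $(N-1)/(rD_r)$. Therefore, for some $y$,
$$
|\langle q,v\rangle|^2>\frac\gamma2\|q\|^2+\frac{\gamma r}{2N}\,\omega .
$$
After rescaling $p$ and $q$ we have $\|q\|=1$, $|\langle q,v\rangle|^2\geq\gamma/2$ and $\omega\leq2N/(\gamma r)$.

Now represent a unit vector $\tilde v\in\tilde H_j$ by unit vectors $v_r$, and make this choice for each $r$. We obtain $\tilde q\in\tilde H_j$, $\tilde p\in\tilde H_{j+1}$ and a unit vector $w=\lim\bar y_r$ such that $a_i^*\tilde p=w_i\tilde q$ and $\langle\tilde q,\tilde v\rangle\neq0$. The pair $\tilde q,\tilde p$ extends to a coherent sequence.
\end{proof}

\begin{lemma}
\label{transport}
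Let $w(s)$, $0\leq s\leq1$, be a real analytic path in $\bar C^\circ$. Every coherent sequence at $w(0)$ belongs to a unique real analytic family $u(s)$ of coherent sequences at $w(s)$ such that
\begin{equation}
\label{ode}
\dot u_1=\ka_1\,a(\dot w)\,u_0 .
\end{equation}
\end{lemma}
\begin{proof}
With $u_0=b(\ell)u_1$, equation (\ref{ode}) is a linear differential equation for $u_1$ with bounded analytic coefficients. Solve it, and define the other $u_j$ by going up and down as above. We must show that $\rho_l=a_l^*u_1-w_lu_0$ remains zero.

By (\ref{defect}), $\xi^i(a)^*u_d=\bar\xi^i(w)u_0+O(\|\rho\|)$. Apply the adjoint of (\ref{E4}) to $u_d$. The vector $\dot w$ is a combination of the $\bar\xi(w)$ with bounded coefficients, so
$$
a_l^*\dot u_1=\ka_1a_l^*a(\dot w)u_0=\ka_0w_l\,a(\dot w)u_{-1}+\dot w_lu_0+O(\|\rho\|).
$$
Hence $\dot\rho_l=w_l\,\zeta+O(\|\rho\|)$, where $\zeta=\ka_0a(\dot w)u_{-1}-\dot u_0$. We have $\sum\ell_l\rho_l=0$ identically, and $\sum\ell_lw_l=1$. Differentiating the first of these identities gives $\zeta=O(\|\rho\|)$. Thus $\dot\rho=O(\|\rho\|)$, and $\rho=0$ by Gronwall's inequality.
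\end{proof}
\end{parag}

\begin{parag}[Proof of Theorem \ref{main}]
The manifold $\bar C^\circ$ is connected. So any two of its points are joined by a real analytic path, which can be chosen $C^1$-close to a given smooth path. Transport along a path is invertible, since the path can be reversed. By Lemmas \ref{span} and \ref{transport}, there are non-zero coherent sequences at every point of $\bar C^\circ$.

Let $u$, $u'$ be coherent sequences at a unit vector $w^0\in\bar C$. Transport them along paths $w(s)$ and $w'(s')$ starting at $w^0$. Put $h=\langle w(s),w'(s')\rangle$ and $g_j=\langle u_j(s),u_j'(s')\rangle$. These functions are real analytic on $[0,1]^2$. By (\ref{step}) and (\ref{ode}), $g_1=hg_0$ and $dg_1=\ka_1g_0\,dh$. Hence
\begin{equation}
\label{euler}
h\,dg_1=\ka_1\,g_1\,dh .
\end{equation}

We first prove integrality. Let $x\in S$, and consider a component of multiplicity $\mu$ of the divisor $M\cap x^\perp$. Take $w^0=\bar x$ and $u=u'\neq0$, and let the second path be constant. Let the first path end transversally at a general point of the conjugate cone over that component. Then $h$ has a zero of order $\mu$ at $s=1$. The analytic function $g_1$ is non-zero at $s=0$. By (\ref{euler}), its order of vanishing at $s=1$ equals $\mu\ka_1$. So $\mu\ka_1$ is an integer for every multiplicity $\mu$. Since the embedding is primitive, $k=1/t$ is an integer.

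Near the origin of the square, (\ref{euler}) now gives $g_1=\langle u_0,u_0'\rangle h^{k+1}$. By (\ref{step}) and analyticity,
\begin{equation}
\label{gram}
\langle u_j(s),u'_j(s')\rangle=\langle u_0,u_0'\rangle\,\langle w(s),w'(s')\rangle^{k+j}
\end{equation}
on the whole square, for all $j\geq-1$.

Let $U$ be the Hilbert space of coherent sequences at $w^0$, with norm $\|u_0\|$. Send $K_w^{k+j}\otimes u$ to the $j$-th term of the transport of $u$ to $w$. Comparing (\ref{gram}) with (\ref{kernel}), we see that this does not depend on the path and defines an isometry $F_{k+j}\otimes U\to\tilde H_j$. It is onto by Lemma \ref{span}. These unitaries intertwine the $a_i^*$, and hence also the $a_i$. Thus the ultrapower of the solution is a multiple of $\pi_k$.

In particular, $\pi_k$ satisfies (\ref{ineq}). A non-zero direct summand of $\pi_k$ is finite dimensional, so it coincides with its own ultrapower. By what we have proved, it is a multiple of $\pi_k$. Therefore $\pi_k$ is irreducible. The original solution is a direct summand of a multiple of $\pi_k$, so it is itself such a multiple.

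Finally, by Theorem \ref{EE}, the solution $\pi_k$ satisfies (\ref{ineq}) for all large $k$. It is then irreducible by the preceding argument. \qed
\end{parag}

\section{The real form and its $C^*$-algebra}
\label{sReal}
\begin{parag}
We now let $t$ vary, and show that the relations determine the whole sequence of fuzzy approximations together with its limit. Let $\mathfrak P$ be the universal $C^*$-algebra of $\Pc_t$ subject to
\begin{equation}
\label{Cineq}
0\leq t\leq1/k_0,\qquad \pm(R_j-1_j)\leq(n+1)\,t\,1_j\quad(-1\leq j<d).
\end{equation}
Put $\mathfrak A=1_0\mathfrak P1_0$.
\begin{thm}
\label{Cstar}
Let the embedding of $M$ be primitive and let the integer $k_0$ be large. Then $\mathfrak A$ acts faithfully on $\oplus_{k\geq k_0}F_k$, and there is an exact sequence
$$
0\longrightarrow\bigoplus_{k\geq k_0}\End\,H^0(M,\mathcal O(k))\longrightarrow\mathfrak A\stackrel{\si}{\longrightarrow}C(M)\longrightarrow0,
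$$
where the direct sum consists of sequences tending to zero in norm. Moreover, $\|\pi_k(g)\|\to\max_M|\si(g)|$ for every $g\in\mathfrak A$.
\end{thm}
\begin{proof}
The proof of Theorem \ref{main} identifies the prolongation of $\pi_k$ with the Fock module. So by (\ref{growth}), $R=1+n/k+O(k^{-2})$ on $F_k$. Hence $\pi_k$ satisfies (\ref{Cineq}) for $k\geq k_0$.

Let $g\in1_0\Pc_t1_0$. Lemma \ref{symbol}, part 2, applied to $-g^*g$, gives $\limsup\|\pi_k(g)\|\leq\max_M|\si(g)|$. By part 1, $\pi_k(g)$ differs by $o(1)$ from a combination of words $a^\al a^{*\bt}$ with the same symbol. By (\ref{kernel}), $\langle\pi_k(g)K^k_{\bar x},K^k_{\bar x}\rangle\to\si(g)(x)$ for $x\in S$. This proves the limit formula on a dense subalgebra.

In an irreducible representation of $\mathfrak P$, the central element $t$ is a scalar. If $t>0$, the representation is one of the $\pi_k$, by Theorem \ref{main}. If $t=0$, then $R_j=1$, so $c=0$ by (\ref{riccati}). By Lemma \ref{ker}, the corner then acts through a bounded $*$-representation of $\C[X]$, and the norm of $g$ is at most $\max_M|\si(g)|$. Therefore the norm of $\mathfrak A$ is $\sup_k\|\pi_k(g)\|$.

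The limit formula now extends to $\mathfrak A$ by continuity, and the kernel of $\si$ consists of the null sequences in $\mathfrak A$. It contains each $\End\,F_k$, because $1/k$ is isolated in the spectrum of $t$ and $\pi_k$ is irreducible. The map $\si$ is onto by the Stone--Weierstrass theorem.
\end{proof}
\end{parag}

\section{Coadjoint orbits and the Connes index}
\label{sOrbits}
\begin{parag}
Let $\C^N$ be the irreducible module of highest weight $\lambda\neq0$ over a simply connected compact group, and let $M$ be the orbit of the highest line. Then $M$ is the compact coadjoint orbit through $\lambda$, and $X$ is the corresponding complex semisimple orbit. The divisor $M\cap x^\perp$ is a sum of Schubert divisors whose multiplicities are the non-zero Dynkin labels of $\lambda$. So the embedding is primitive exactly when $\lambda$ is not a proper multiple of another weight.

In this case the tangent spaces of the cone are spanned by linear vector fields. For these, the operators $k\sum_l\xi^l(a)a_l^*$ give the action of the Lie algebra on $F_k$, which is dual to the irreducible module of highest weight $k\lambda$. The condition of Theorem \ref{main} says that $\lambda/t$ is an integral weight. For unitary groups this is the condition found in \cite[Section 4]{DM}, written in terms of the highest weight of the generalized Verma module.
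\end{parag}

\begin{parag}
For any $M$, the matrix $e$ is an idempotent over $\A_t$. Its symbol is the rank one projector $(w_lz_i)$, so it quantizes the line bundle of the embedding. Its matrix trace is $R_0$. By (\ref{E2}), the operator trace of $R$ on $F_k$ equals $\dim F_{k+1}$. Hence, for large $k$, the pairing of $e$ with the normalized trace of $\pi_k$ is
$$
\frac{\chi(1+1/t)}{\chi(1/t)},\qquad t=1/k,
$$
where $\chi$ is the Hilbert polynomial of $M$. For an orbit, $R_0$ acts by this scalar, by Schur's lemma. This rational function is the counterpart, for an arbitrary projective manifold, of the Connes indices in \cite[Section 6]{DM}.
\end{parag}

\end{document}
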